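\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lem}{Lemma}
\renewcommand{\thelem}{A\arabic{lem}}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{A\arabic{assumption}}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\pen}{\operatorname{pen}}
\DeclareMathOperator*{\argmin}{argmin}
\newcommand{\hf}{\widehat f}
\newcommand{\hk}{\widehat k}
\newcommand{\hK}{\widehat K}
\newcommand{\hN}{\widehat N}
\newcommand{\hM}{\widehat M}
\newcommand{\hD}{\widehat\Delta}
\newcommand{\hd}{\widehat\delta}
\newcommand{\hphi}{\widehat{[\varphi]}}
\newcommand{\hg}{\widehat{[g]}}
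\newcommand{\Fgr}{\mathcal F_\gamma^r}
\newcommand{\Eld}{\mathcal E_\lambda^d}

\title{An elementary proof of the risk bound for adaptive\\
circular deconvolution under unknown error distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the estimation of a circular density from $n$ observations with an
additive error whose law is known only through a second sample of size $m$.
Johannes and Schwarz constructed a fully data-driven orthogonal series
estimator for this problem and bounded its maximal weighted risk. We give a
short proof of their bound, for the same estimator and the same penalty. An
elementary induction takes the place of Talagrand's inequality, and the only
result we quote in the proof is Hoeffding's inequality for real random
variables. The argument also shows that one of the two assumptions of the
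original theorem can be dropped. We illustrate this with a class of error
densities for which that assumption fails.
\end{abstract}

\section{Introduction}\label{sec:intro}

This paper is concerned with recovering a density on the circle, such as that
of a direction or a time of day, from measurements subject to error. We
represent the circle by $[0,1)$ and observe $Y=X+\varepsilon \bmod 1$, where
$X$ and $\varepsilon$ are independent with unknown densities $f$ and
$\varphi$. Both belong to the set $\mathcal D$ of densities in $L^2([0,1))$,
whose norm is written $\|\cdot\|$. Let $e_j(x):=\exp(-\mathrm i2\pi jx)$ and
$[h]_j:=\int_0^1h\,\overline{e_j}$ for $j\in\Z$. The density $g$ of $Y$ is the
circular convolution of $f$ and $\varphi$, so that $[g]_j=[f]_j[\varphi]_j$.
The data are two independent i.i.d.\ samples
\[
Y_1,\dots,Y_n\sim g\qquad\text{and}\qquad
\varepsilon_1,\dots,\varepsilon_m\sim\varphi .
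\]

Deconvolution with an auxiliary error sample has been studied on the real line
by Neumann \cite{Neu}, Comte and Lacour \cite{CL}, and Kappus and Mabon
\cite{KM}, among others, and on the circle by Efromovich \cite{Efr}. We work in
the framework of Johannes and Schwarz \cite{JS}, who consider the estimators
\begin{equation}\label{eq:est}
\hf_k:=1+\sum_{0<|j|\le k}\frac{\hg_j}{\hphi_j}\,
\1\bigl\{|\hphi_j|^2\ge1/m\bigr\}\,e_j,\qquad k\ge0,
\end{equation}
with $\hg_j:=n^{-1}\sum_{i=1}^ne_j(-Y_i)$ and
$\hphi_j:=m^{-1}\sum_{i=1}^me_j(-\varepsilon_i)$. The loss is the weighted norm
$\|h\|_\omega^2:=\sum_{j\in\Z}\omega_j|[h]_j|^2$. The risk is maximized over
the classes
\[
\Fgr:=\{p\in\mathcal D:\|p\|_\gamma^2\le r\},\qquad
\Eld:=\{p\in\mathcal D:1/d\le|[p]_j|^2/\lambda_j\le d\ \ \forall j\in\Z\},
\]
where $r,d\ge1$ and $\omega,\gamma,\lambda$ are sequences of weights.
Following Barron, Birg\'e and Massart \cite{BBM}, they select a dimension $\hk$
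by penalization, with a penalty and a range of dimensions that are both
estimated from the error sample. Their main result \cite[Theorem~3.7]{JS} is an
upper risk bound for $\hf_{\hk}$, which matches their minimax lower bound for
many choices of the weights.

The proof in \cite{JS} first treats a selection rule that knows $\varphi$, by
means of Talagrand's inequality \cite{Tal}. It then shows that the estimated
penalty and range are, with high probability, enclosed between deterministic
ones. This takes seven auxiliary lemmas and an additional assumption on the
decay of $\lambda$. The same enclosure and a similar assumption appear in the
Gaussian analogue \cite{JSG}. Closest to our approach are Johannes and Loizeau
\cite{JL} and, for multiplicative errors, Brenner Miguel, Johannes and Siebel
\cite{BJS}. We take from these works the idea of conditioning on the error
sample, which turns the estimated coefficients into fixed weights. Their
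selection rules differ from that of \cite{JS}, and their proofs again rest on
Talagrand's inequality.

We prove the theorem of \cite{JS} directly. Given the error sample, the
estimated penalty is already large enough to control the noise of the
$Y$ sample. The only fact needed about the size of a candidate dimension can be
read off from the definition of the estimated range. The error sample therefore
has to be accurate only from one side, and only up to the dimension with which
we compare $\hk$. This removes the intermediate selection rule, the enclosure
and the additional assumption.

What remains is to bound the Euclidean norm of a sum of independent vectors,
which we do by induction on the number of summands. The potential function in
this induction comes from the minimax strategy for online linear games of
Abernethy, Bartlett, Rakhlin and Tewari \cite{ABRT}. The use of pathwise
inequalities of this kind to reduce a norm to a real martingale is taken from
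Rakhlin and Sridharan \cite{RS}. We only need to retain the conditional
variance of that martingale.

Section~\ref{sec:minimax} recalls the regularity conditions and the minimax
rate. In Section~\ref{sec:adaptive} we define the estimator, state the risk
bound and give an illustration. The proofs are in the Appendix.

\section{Minimax framework}\label{sec:minimax}

We keep the first assumption of \cite{JS}.

\begin{assumption}\label{ass}
The sequences $\gamma$, $\omega$ and $\lambda$, indexed by $\Z$, are symmetric
and strictly positive, and $\gamma_0=\omega_0=\omega_1=\lambda_0=\lambda_1=1$.
Both $(\omega_j/\gamma_j)_{j\ge0}$ and $(\lambda_j)_{j\ge0}$ are nonincreasing,
and $\Lambda:=\sum_{j\in\Z}\lambda_j$ is finite.
\end{assumption}

The letter $C$ stands for a universal constant and $C(\cdot)$ for a constant
determined by its arguments. The effects of the two sample sizes are described
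by
\[
\psi_n:=\min_{k\ge1}\max\Bigl(\frac{\omega_k}{\gamma_k},
\sum_{0<|j|\le k}\frac{\omega_j}{n\lambda_j}\Bigr)
\qquad\text{and}\qquad
\kappa_m:=\sup_{j\ge1}\frac{\omega_j}{\gamma_j}
\min\Bigl(1,\frac1{m\lambda_j}\Bigr).
\]
Under further conditions on the classes, $\max(\psi_n,\kappa_m)$ is a minimax
lower bound up to a constant \cite[Corollary~2.4]{JS}. That is a separate
result, which we neither reprove nor use.

\section{Adaptive estimation}\label{sec:adaptive}

\subsection*{Fully adaptive estimation}

The definitions below are those of \cite{JS}, shortened by means of the
identity $|\hphi_{-j}|=|\hphi_j|$. Put
\[
\omega_k^+:=\max_{0\le j\le k}\omega_j,\qquad
N_n^\circ:=\max\{1\le N\le n:\omega_N^+\le n\},\qquad
b_m:=\frac1{8\log\log(m+20)}.
\]

\begin{defin}\label{def:hat}
For $n,m\ge1$ and $k\ge0$, let
\begin{gather*}
\hD_k:=\max_{|j|\le k}\frac{\omega_j}{|\hphi_j|^2}
\1\bigl\{|\hphi_j|^2\ge1/m\bigr\},\qquad
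\hd_k:=k\hD_k\frac{\log(\hD_k\vee(k+2))}{\log(k+2)},\\
\hN_n:=\min\Bigl\{1\le j\le N_n^\circ:
\frac{|\hphi_j|^2}{j\omega_j^+}<\frac{\log(n+2)}n\Bigr\}-1,\\
\hM_m:=\min\bigl\{1\le j\le m:|\hphi_j|^2<m^{-1+b_m}\bigr\}-1 .
\end{gather*}
An empty defining set gives $\hN_n:=N_n^\circ$ or $\hM_m:=m$, respectively.
\end{defin}

The data-driven dimension is the smallest minimizer
\begin{equation}\label{eq:khat}
\hk:=\argmin_{0\le k\le\hN_n\wedge\hM_m}
\bigl[-\|\hf_k\|_\omega^2+\pen(k)\bigr],\qquad
\pen(k):=600\,\frac{\hd_k}n .
\end{equation}
The risk bound is expressed through the following deterministic quantities.

\begin{defin}\label{def:lambda}
For $n,m\ge1$ and $k\ge0$, let
\begin{gather*}
\Delta_k^\lambda:=\max_{|j|\le k}\frac{\omega_j}{\lambda_j},\qquad
\delta_k^\lambda:=2k\Delta_k^\lambda
\frac{\log(\Delta_k^\lambda\vee(k+2))}{\log(k+2)},\\
N_n^\lambda:=\min\Bigl\{1\le j\le N_n^\circ:
\frac{\lambda_j}{j\omega_j^+}<\frac{4d\log(n+2)}n\Bigr\}-1,\\
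M_m^\lambda:=\min\bigl\{1\le j\le m:\lambda_j<4d\,m^{-1+b_m}\bigr\}-1 .
\end{gather*}
An empty defining set gives $N_n^\lambda:=N_n^\circ$ or $M_m^\lambda:=m$,
respectively.\footnote{The value $0$ is used in \cite{JS} instead. This can
only increase $\psi^\diamond_{n,m}$, so our results also hold under that
convention.} Set
\[
\psi_{n,m}^\diamond:=\min_{0\le k\le N_n^\lambda\wedge M_m^\lambda}
\max\Bigl(\frac{\omega_k}{\gamma_k},\frac{\delta_k^\lambda}n\Bigr).
\]
Finally, let $\Sigma$ be a nondecreasing function such that, for all $c>0$,
\begin{equation}\label{eq:Sigma}
\sum_{k\ge1}c\,\Delta_k^\lambda
\exp\Bigl(-\frac{k\log(\Delta_k^\lambda\vee(k+2))}{3c\log(k+2)}\Bigr)
\le\Sigma(c)<\infty .
\end{equation}
\end{defin}

\begin{theo}\label{theo:main}
Suppose that Assumption~\ref{ass} holds. Let $k_0$ be the smallest positive
integer such that $k\ge4d\Lambda\log^2(k+2)$ for every $k\ge k_0$, and let
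$R:=d\log(4d)\,k_0\,\Delta_{k_0}^\lambda$. Then, for all $n,m\ge1$,
\[
\sup_{f\in\Fgr}\sup_{\varphi\in\Eld}\E\|\hf_{\hk}-f\|_\omega^2
\le C\Bigl\{(r+d)\,\psi_{n,m}^\diamond+rd\,\kappa_m+\frac Rn\Bigr\}.
\]
Moreover, $R\le C(d,\Lambda,\Sigma)$.
\end{theo}

\begin{rem}\label{rem:compare}
Theorem~3.7 of \cite{JS} bounds the same maximal risk by
\[
C\bigl\{(r+d\zeta_d)\,\psi_{n,m}^\diamond+rd\,\kappa_m\bigr\}
+C(r,d,\lambda,\Sigma)\Bigl[\frac1m+\frac1n\Bigr],
\qquad\zeta_d:=\frac{\log(3d)}{\log d}\ge1,
\]
and so it follows from Theorem~\ref{theo:main}. It is stated under
Assumption~\ref{ass} and the further condition (Assumption~A2 there)
\begin{equation}\label{eq:A2}
\sup_{m\ge1}\,m^7\exp\bigl(-m\lambda_{M_m^u+1}/(72d)\bigr)<\infty ,
\end{equation}
where $M_m^u+1$ is the first $j\in\{1,\dots,m\}$ with
$\lambda_j<m^{-1+b_m}/(4d)$, and $M^u_m:=m$ if there is none. This condition
serves to keep $\hM_m$ below $M_m^u$ with high probability. Our proof never
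compares $\hM_m$ with a deterministic upper bound.
\end{rem}

Since $\omega_1=\lambda_1=1$, we have $\psi_n\ge2/n$. The theorem therefore
also yields \cite[Corollary~3.9]{JS}, again without \eqref{eq:A2}.

\begin{coro}
If Assumption~\ref{ass} holds and
$\eta^\diamond:=\sup_{n,m\ge1}\psi_{n,m}^\diamond/\max(\psi_n,\kappa_m)$ is
finite, then, for all $n,m\ge1$,
\[
\sup_{f\in\Fgr}\sup_{\varphi\in\Eld}\E\|\hf_{\hk}-f\|_\omega^2
\le C(\eta^\diamond,\Sigma,r,d,\Lambda)\max(\psi_n,\kappa_m).
\]
\end{coro}

\subsection*{Illustration: Estimation of derivatives}

Let $\omega_j=|j|^{2s}$ and $\gamma_j=|j|^{2p}$ for $j\ne0$, with $0\le s<p$.
For integer $s$, the loss then controls the $L^2$ error of the $s$th
derivative. The rates for ordinary smooth and super smooth errors are evaluated
in \cite[Proposition~3.10]{JS}. We consider instead
$\lambda_j=\exp(2-2^{|j|})$ for $j\ne0$ and $d\ge9$. Assumption~\ref{ass}
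holds, and $\Eld$ contains the density
$1+\frac13\sum_{j\ne0}\sqrt{\lambda_j}\,e_j$.

Condition \eqref{eq:A2} fails for this class. Indeed, let
$m=\lfloor1/\lambda_j\rfloor$ with $j$ large. Then
$\lambda_{j-1}=e\sqrt{\lambda_j}\ge m^{-1/2}$ and $\lambda_j\le1/m$. Since
$b_m\le1/8$ and $m^{b_m}\to\infty$, we get $M_m^u+1=j$ and hence
$m\lambda_{M_m^u+1}\le1$. Thus \eqref{eq:A2} does not follow from
Assumption~\ref{ass} (cf.\ \cite[Remark~3.8]{JS}).

Theorem~\ref{theo:main} still applies. For large $q:=n\wedge m$, let $k$ be the
largest integer with $\lambda_k\ge q^{-1/2}$, which is of order $\log\log q$.
Then $k\le N_n^\lambda\wedge M_m^\lambda$,
$\delta_k^\lambda/n=\mathrm O(q^{-1/3})$ and
$\kappa_m\le q^{-1/2}\vee k^{-2(p-s)}$. The maximal risk of $\hf_{\hk}$ is
therefore $\mathrm O((\log\log q)^{-2(p-s)})$.

\appendix
\section*{Appendix: Proofs}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

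Fix $f\in\Fgr$ and $\varphi\in\Eld$. We write $\hK:=\hN_n\wedge\hM_m$ and
\[
a_j:=\hphi_j^{-1}\1\bigl\{|\hphi_j|^2\ge1/m\bigr\},\qquad
\rho_j:=a_j[\varphi]_j,\qquad
\xi_j:=\hg_j-[g]_j ,
\]
so that $[\hf_k]_j=\rho_j[f]_j+a_j\xi_j$ for $0<|j|\le k$. As $|e_j|=1$, we
have $\E|\xi_j|^2\le1/n$ and $\E|\hphi_j-[\varphi]_j|^2\le1/m$. From
$|a_j|\le\sqrt m$ we get $|\rho_j|\le\sqrt m$ and
$|\rho_j|\le1+\sqrt m\,|\hphi_j-[\varphi]_j|$. Hence
\begin{equation}\label{eq:rho}
|\rho_j|^2\le m\qquad\text{and}\qquad\E|\rho_j|^2\le4 .
\end{equation}
The noise of the $Y$ sample enters through
\[
V_l:=\sum_{0<|j|\le l}\omega_j|a_j\xi_j|^2\qquad\text{and}\qquad
W:=\max_{0\le l\le\hK}\bigl(4V_l-\pen(l)\bigr).
\]
The term $l=0$ shows that $W\ge0$. The expectation of $W$ is bounded in
Lemma~\ref{lem:W}, which follows the proof of the theorem.

\begin{proof}[Proof of Theorem~\ref{theo:main}]
\emph{Step 1: a pathwise bound.} This is a form of the usual argument for
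nested models (cf.\ \cite{JSG,BJS}). Let $0\le k\le\hK$ and
$D:=\|\hf_{\hk}-\hf_k\|_\omega^2$. By \eqref{eq:khat},
\[
\|\hf_k\|_\omega^2-\|\hf_{\hk}\|_\omega^2\le\pen(k)-\pen(\hk).
\]
If $\hk\le k$, the left side equals $D$, so $D\le\pen(k)$. If $\hk>k$, it
equals $-D$, so
\[
D\le2D-\pen(\hk)+\pen(k)
\le4\sum_{|j|>k}\omega_j|\rho_j[f]_j|^2+4V_{\hk}-\pen(\hk)+\pen(k).
\]
In both cases, $D\le\pen(k)+W+4\sum_{|j|>k}\omega_j|\rho_j[f]_j|^2$. We also
have
\[
\|\hf_k-f\|_\omega^2\le2V_k+2\sum_{0<|j|\le k}\omega_j|[f]_j|^2|\rho_j-1|^2
+\sum_{|j|>k}\omega_j|[f]_j|^2
\]
and $4V_k\le W+\pen(k)$. Inserting these bounds into
$\|\hf_{\hk}-f\|_\omega^2\le2D+2\|\hf_k-f\|_\omega^2$ gives, for every
$0\le k\le\hK$,
\begin{equation}\label{eq:path}
\begin{split}
\|\hf_{\hk}-f\|_\omega^2\le3W+3\pen(k)
&+4\sum_{0<|j|\le k}\omega_j|[f]_j|^2|\rho_j-1|^2\\
&+\sum_{|j|>k}\omega_j|[f]_j|^2\bigl(2+8|\rho_j|^2\bigr).
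\end{split}
\end{equation}

\emph{Step 2: the error sample.} Now fix
$0\le k\le N_n^\lambda\wedge M_m^\lambda$ and consider the event
\[
\Omega:=\bigl\{|\hphi_j|\ge|[\varphi]_j|/2\ \text{ for all }1\le j\le k\bigr\}.
\]
On $\Omega$ we have $|\hphi_j|^2\ge\lambda_j/(4d)$ for $|j|\le k$. A comparison
of Definitions~\ref{def:hat} and~\ref{def:lambda} shows that then $k\le\hK$,
$\hD_k\le4d\Delta_k^\lambda$ and $a_j=1/\hphi_j$ for $|j|\le k$. Consequently,
on $\Omega$,
\begin{equation}\label{eq:onOmega}
|\rho_j-1|^2\le\frac{4d}{\lambda_j}\bigl|\hphi_j-[\varphi]_j\bigr|^2
\quad(|j|\le k),\qquad
\hd_k\le2d\delta_k^\lambda+4dk\Delta_k^\lambda\frac{\log(4d)}{\log(k+2)}
\le4d\delta_k^\lambda+4R .
\end{equation}
In the last inequality, the second summand is at most $4R$ if $k\le k_0$. If
$k>k_0$, it is at most $2d\delta_k^\lambda$, because $k_0\ge4d$.

Hoeffding's inequality \cite{Hoe} states that the mean $\overline U$ of $m$
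i.i.d.\ variables with values in $[-1,1]$ satisfies
$\P(\overline U\le\E\overline U-t)\le\exp(-mt^2/2)$ for $t>0$. For
$1\le j\le k$, we apply it with $t=|[\varphi]_j|/2$ to
\[
U_i:=\operatorname{Re}\bigl(e_j(-\varepsilon_i)\overline{[\varphi]_j}\bigr)\big/|[\varphi]_j| .
\]
Here $\overline U\le|\hphi_j|$, $\E\overline U=|[\varphi]_j|$ and
$m|[\varphi]_j|^2\ge m\lambda_j/d\ge4m^{b_m}$. Since $k\le m$ and
$m^{b_m}/\log m\to\infty$, we obtain
\begin{equation}\label{eq:POmega}
\P(\Omega^c)\le m\exp(-m^{b_m}/2)\le Cm^{-2}.
\end{equation}

\emph{Step 3: conclusion.} We use \eqref{eq:path} with this $k$ on $\Omega$,
and with $0$ in place of $k$ on $\Omega^c$, recalling that $\pen(0)=0$. By
\eqref{eq:rho} and \eqref{eq:onOmega},
\begin{align*}
\E\|\hf_{\hk}-f\|_\omega^2\le{}&3\,\E W+7200\,\frac{d\delta_k^\lambda+R}n
+16d\sum_{0<|j|\le k}\frac{\omega_j|[f]_j|^2}{m\lambda_j}\\
&+34\sum_{|j|>k}\omega_j|[f]_j|^2
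+10m\,\P(\Omega^c)\sum_{j\ne0}\omega_j|[f]_j|^2 .
\end{align*}
Recall that $\sum_j\gamma_j|[f]_j|^2\le r$. The first sum is at most
$r\kappa_m$, because $m\lambda_j\ge1$ for $|j|\le k$. As $\omega/\gamma$ is
nonincreasing, the second sum is at most $r\omega_k/\gamma_k$ and the third is
at most $r\omega_1/\gamma_1\le rm\kappa_m$. With \eqref{eq:POmega} and
Lemma~\ref{lem:W}, this yields
\[
\E\|\hf_{\hk}-f\|_\omega^2\le
C\Bigl\{r\frac{\omega_k}{\gamma_k}+d\frac{\delta_k^\lambda}n
+rd\kappa_m+\frac Rn\Bigr\},
\]
and the risk bound follows by minimizing over $k$.

For the last assertion, note that $k_0$ depends only on $d\Lambda$. If
$\Delta_{k_0}^\lambda>k_0+2$, then the term $k=k_0$ of \eqref{eq:Sigma} with
$c=k_0$ is at least $(\Delta_{k_0}^\lambda)^{2/3}$. Thus
$\Delta_{k_0}^\lambda\le(k_0+2)\vee\Sigma(k_0)^{3/2}$ in every case.
\end{proof}

The next lemma replaces Talagrand's inequality. As explained in the
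Introduction, its proof adapts an argument from \cite{ABRT,RS}.

\begin{lem}\label{lem:exp}
Let $Z_1,\dots,Z_n$ be independent centered random vectors in a Euclidean
space, and let $B,v>0$. Suppose that $|Z_i|\le B$ and
$\E\langle u,Z_i\rangle^2\le v$ for all $i$ and all $|u|\le1$. Then, for
$0\le\theta\le1/B$,
\[
\E\exp\bigl(\theta|Z_1+\dots+Z_n|\bigr)\le\exp\bigl(\theta B\sqrt n+n\theta^2v\bigr).
\]
\end{lem}

\begin{proof}
Let $S_i:=Z_1+\dots+Z_i$ and $F_i:=(|S_i|^2+(n-i)B^2)^{1/2}$, so that
$F_0=B\sqrt n$ and $F_n=|S_n|$. For $1\le i\le n$, we have $F_{i-1}>0$ and
$F_i^2\le F_{i-1}^2+2\langle S_{i-1},Z_i\rangle$. Therefore
\[
F_i\le\frac{F_i^2+F_{i-1}^2}{2F_{i-1}}\le F_{i-1}+\langle u_i,Z_i\rangle,
\qquad u_i:=S_{i-1}/F_{i-1}.
\]
The vector $u_i$ depends only on $Z_1,\dots,Z_{i-1}$, and $|u_i|\le1$. Since
$e^y\le1+y+y^2$ for $|y|\le1$, it follows that
$\E[e^{\theta F_i}\mid Z_1,\dots,Z_{i-1}]\le e^{\theta F_{i-1}}(1+\theta^2v)$.
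Induction on $i$ completes the proof.
\end{proof}

\begin{lem}\label{lem:W}
Under Assumption~\ref{ass}, we have $\E W\le232R/n$ for all $n,m\ge1$.
\end{lem}

\begin{proof}
As $V_l$ is nondecreasing in $l$,
\[
W\le4V_{k_0}+\sum_{k_0<l\le\hK}\bigl(4V_l-\pen(l)\bigr)_+ .
\]
The independence of the two samples and \eqref{eq:rho} give
\[
\E V_{k_0}\le\sum_{0<|j|\le k_0}\frac{4\omega_j}{n|[\varphi]_j|^2}
\le\frac{8dk_0\Delta_{k_0}^\lambda}n\le\frac{8R}n .
\]
Let $\E_Y$ denote expectation given the error sample. This conditioning fixes
$\hK$, $a_j$ and $\hD_l$, and leaves the law of the $Y$ sample unchanged. Since
$R\ge1$ and $\sum_{l>k_0}(l+2)^{-2}\le1/3$, it suffices to show that
\begin{equation}\label{eq:claim}
\E_Y\bigl(4V_l-\pen(l)\bigr)_+\le\frac{600}{n(l+2)^2}
\qquad\text{for }k_0<l\le\hK .
\end{equation}

Fix such an $l$, and put $\tau:=\hD_l\vee(l+2)$ and
$L:=\log\tau/\log(l+2)\ge1$. Because $l\le\hN_n$, we have
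$j\omega_j^+\log(n+2)\le n|\hphi_j|^2\le n$ for $1\le j\le l$. This implies
$\hD_l\le n$ and $l\log(n+2)\le n$. Hence $\tau\le n+2$ and
\begin{equation}\label{eq:range}
l\log\tau\le n .
\end{equation}

We apply Lemma~\ref{lem:exp} to $Z_i:=(e_j(-Y_i)-[g]_j)_{0<|j|\le l}$ in
$\mathbb C^{2l}$, regarded as a real Euclidean space. We may take
$B:=\sqrt{8l}$. For $|u|\le1$, the variable $\langle u,Z_i\rangle$ is the
centered real part of $t(Y_i)$, where
$t(y):=\sum_{0<|j|\le l}\overline{u_j}\,e_j(-y)$ satisfies $\|t\|\le1$ and
$\|t\|_\infty\le\sqrt{2l}$. Moreover, $\|g\|^2\le\|\varphi\|^2\le d\Lambda$,
because $|[f]_j|\le1$. By the Cauchy--Schwarz inequality and $l>k_0$,
\[
\E\langle u,Z_i\rangle^2\le\int_0^1|t|^2g\le\|t\|_\infty\|t\|\,\|g\|
\le\sqrt{2ld\Lambda}\le\frac l{\log(l+2)}=:v .
\]
Now choose $x:=\sqrt{150\,nlL}$ and $\theta:=8(\log\tau)/x$. By
\eqref{eq:range} and $l>k_0$,
\[
(\theta B)^2=\frac{512}{150}\,\frac{\log\tau\,\log(l+2)}n
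\le\frac{4\log(l+2)}l\le1 ,
\]
so this $\theta$ is admissible. Furthermore, $B\sqrt n\le x/4$ gives
$\theta B\sqrt n\le2\log\tau$, and $n\theta^2v=\frac{64}{150}\log\tau$. With
$S:=Z_1+\dots+Z_n$, Lemma~\ref{lem:exp} yields
\[
\E_Y\,e^{\theta(|S|-x)}\le\tau^{2+1-8}=\tau^{-5}.
\]
Since $\theta x\ge2$, we have $(z/x)^2\le e^{2(z/x-1)}\le e^{\theta(z-x)}$ for
$z\ge x$. Hence $(|S|^2-x^2)_+\le x^2e^{\theta(|S|-x)}$. Finally,
$V_l\le\hD_l|S|^2/n^2$ and $\pen(l)=4\hD_lx^2/n^2$, so that
\[
\E_Y\bigl(4V_l-\pen(l)\bigr)_+\le\frac{4\hD_lx^2}{n^2}\,\tau^{-5}
=\frac{600\,\hD_l\,l\,L}{n\,\tau^5}.
\]
Each of $\hD_l$, $l$ and $L$ is at most $\tau$, and $\tau\ge l+2$. This proves
\eqref{eq:claim}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABRT}
Abernethy, J., Bartlett, P.L., Rakhlin, A. and Tewari, A. (2008).
Optimal strategies and minimax lower bounds for online convex games.
In \emph{Conference on Learning Theory} 415--424.

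\bibitem{BBM}
Barron, A., Birg\'e, L. and Massart, P. (1999).
Risk bounds for model selection via penalization.
\emph{Probab. Theory Related Fields} \textbf{113} 301--413.

\bibitem{BJS}
Brenner Miguel, S., Johannes, J. and Siebel, M. (2023).
Multiplicative deconvolution under unknown error distribution.
arXiv:2308.08423.

\bibitem{CL}
Comte, F. and Lacour, C. (2011).
Data-driven density estimation in the presence of additive noise with unknown
distribution. \emph{J. R. Stat. Soc. Ser. B} \textbf{73} 601--627.

\bibitem{Efr}
Efromovich, S. (1997).
Density estimation for the case of supersmooth measurement error.
\emph{J. Amer. Statist. Assoc.} \textbf{92} 526--535.

\bibitem{Hoe}
Hoeffding, W. (1963).
Probability inequalities for sums of bounded random variables.
\emph{J. Amer. Statist. Assoc.} \textbf{58} 13--30.

\bibitem{JL}
Johannes, J. and Loizeau, X. (2021).
Data-driven aggregation in circular deconvolution. arXiv:2102.01037.

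\bibitem{JSG}
Johannes, J. and Schwarz, M. (2012).
Adaptive Gaussian inverse regression with partially unknown operator.
arXiv:1204.1226.

\bibitem{JS}
Johannes, J. and Schwarz, M. (2013).
Adaptive circular deconvolution by model selection under unknown error
distribution. \emph{Bernoulli} \textbf{19} 1576--1611. arXiv:0912.1207.

\bibitem{KM}
Kappus, J. and Mabon, G. (2014).
Adaptive density estimation in deconvolution problems with unknown error
distribution. \emph{Electron. J. Stat.} \textbf{8} 2879--2904.

\bibitem{Neu}
Neumann, M.H. (1997).
On the effect of estimating the error density in nonparametric deconvolution.
\emph{J. Nonparametr. Statist.} \textbf{7} 307--330.

\bibitem{RS}
Rakhlin, A. and Sridharan, K. (2017).
On equivalence of martingale tail bounds and deterministic regret inequalities.
In \emph{Conference on Learning Theory} 1704--1722. arXiv:1510.03925.

\bibitem{Tal}
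Talagrand, M. (1996).
New concentration inequalities in product spaces.
\emph{Invent. Math.} \textbf{126} 505--563.

\end{thebibliography}

\end{document}
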